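# Self-bound topological liquid and critical endpoints in two-dimensional $p$-wave superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature phase diagram of spinless fermions near a narrow $p$-wave resonance in two dimensions, to leading order in the interchannel coupling. At resonance the ground state is a self-bound $p+ip$ liquid, whose equation of state we obtain in closed form. The liquid is topological although its chemical potential is negative. The two tricritical points previously predicted at zero density are absent, and the vacuum–liquid transition is bounded by two critical endpoints instead. The first-order line continues beyond both. It ends at a tricritical point of the topological transition on one side of resonance, and at a liquid–gas critical point on the other. We locate all four points analytically.

## Introduction

A $p+ip$ superfluid of spinless fermions is the simplest two-dimensional (2D) system that supports Majorana modes. It has a topological weak-pairing phase and a trivial strong-pairing phase [1], and a $p$-wave Feshbach resonance can tune a cold gas between them. Mean-field theory gives a stable gas at every detuning, with a continuous topological transition at chemical potential $\mu=0$ [2,3].

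This picture omits the atom–molecule and molecule–molecule interactions, which are marginal in 2D. Nishida, Moroz and Son derived their renormalization group equations (RGEs) and found super Efimov trimers, with indications of tetramers [4]. Jiang and Zhou found that two-loop fluctuations destabilize the resonant superfluid [5], whereas the Gaussian theory of Hu *et al.* found no instability [6].

The closest work to ours is that of Yang, Jiang and Zhou [7]. They integrated the RGEs numerically and found that the quartic Landau coefficient changes sign, so that the vacuum–superfluid transition is first order near resonance. Taking the sixth-order coefficient to be positive, they placed a tricritical point on each side of resonance, at $|A|^{-1}\sim g_0^{-2}e^{-c/g_0^2}$. Here $A$ is the scattering area and $g_0$ is the interchannel coupling. Their fits gave $c\approx9.662$ on the molecular (BEC) side and $c\approx5.035$ on the atomic (BCS) side. They left open how these points are related to the few-body clusters.

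In this Letter we compute the effective potential without expanding in the order parameter, using the method of Coleman and Weinberg [8]. This confirms the first-order transition, but changes how it ends and identifies the state it produces. Related phenomena are known for bosons: 2D liquids with an $n^2\ln n$ energy [9], zero-density tricritical points [10], and a critical endpoint at a narrow $s$-wave resonance [11].

## Results

We set $\hbar$ and the atomic mass to one. Atoms $\psi$ couple to molecules $b_\pm$ of angular momentum $\pm1$ through

$$
\begin{aligned}
H=\int d^2r\,\Big\{&\psi^\dagger\big(-\tfrac12\nabla^2-\mu\big)\psi+\sum_{a=\pm} b_a^\dagger\big(-\tfrac14\nabla^2+\epsilon-2\mu\big)b_a\\
&+g\sum_a\big[b_a^\dagger\,\psi(-i\nabla_a)\psi+\text{h.c.}\big]-g^2v\,\psi^\dagger\psi\sum_a b_a^\dagger b_a\\
&+g^2w\sum_a b_a^{\dagger2}b_a^2+2g^2z\,b_+^\dagger b_-^\dagger b_-b_+\Big\},
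\end{aligned}\tag{1}
$$

where $\nabla_\pm=\partial_x\pm i\partial_y$. As in Ref. [7], $g=g_0$ and $v=w=z=0$ at the cutoff $\Lambda_0$, and $A^{-1}=\Lambda_0^2/2\pi-\epsilon/g_0^2$. The RGEs used there are those of this two-chirality model. On the BEC side, $A>0$, there is a dimer with binding energy $W$.

All results below are the leading terms as $g_0\to0$. They involve one density scale $n_0$, a running coupling $g_*$, and a number $\kappa$:

$$
n_0=\mathcal N\,\frac{\Lambda_0^2}{g_0^2}\,e^{-c/g_0^2},\qquad c=9.646,\qquad g_*^2=0.394\,g_0^2,\qquad \kappa=0.978 .\tag{2}
$$

The constant $\mathcal N$ is of order one and depends on the form of the cutoff. It drops out of all the relations that follow.

*The liquid.* Define $t=1/(nA)$. For densities of order $n_0$ and $t<2+\kappa$, the energy density of the uniform superfluid is

$$
\mathcal E=-\frac{g_*^2n}{2A}+\frac{g_*^4n^2}{4\pi}\,(\kappa-t)\Big(\ln\frac n{n_0}-1+\frac t4\Big).\tag{3}
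$$

At resonance the energy per particle is smallest at $n=n_0$, where $\mu=-\kappa g_*^4n_0/4\pi$. The ground state is therefore a self-bound liquid. Off resonance, the liquid coexists with the vacuum at the density

$$
n=n_0\exp\frac{t(4-t)}{4\kappa},\qquad 0\le t\le2 .\tag{4}
$$

*Topology.* The condensate attracts the atoms, so they feel a shifted chemical potential

$$
m=\tfrac12g_*^2n\,(2+\kappa-t).\tag{5}
$$

The topological transition lies at $m=0$, not at $\mu=0$. Along Eq. (4) we have $m>0$, so the liquid is in the weak-pairing phase and its free surface carries a chiral Majorana mode. At resonance the bulk quasiparticle gap is $1.49\,g_*^2n_0$.

*No tricritical point at zero density.* Let $\rho=g^2|\langle b_+\rangle|^2$, and expand the effective potential as $\Phi=r\rho+V_4\rho^2+V_6\rho^3+\dots$. At the dimer threshold $2\mu=-W$ we find

$$
V_4=\frac\kappa\pi\ln\frac W{W_0},\qquad V_6=-\frac{\kappa^2}{\pi W},\tag{6}
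$$

where $W_0=2e^{1/\kappa-\kappa/4}g_*^2n_0$. Since $V_6<0$, the point $V_4=0$ is preempted. The liquid appears already at $W=e^{\kappa/4}W_0$, where $V_4$ is still positive. On the BCS side, the sign change of $V_4$ occurs where $r>0$ and causes no transition.

*Phase diagram.* A single first-order line passes through the following points, listed from the BEC side to the BCS side.

| Point | Nature | $1/A$ | Density |
|---|---|---|---|
| T | tricritical point of the topological transition | $(2+\kappa)e^{1/\kappa}n_0=8.28\,n_0$ | $e^{1/\kappa}n_0=2.78\,n_0$ |
| $\mathrm E_{\rm BEC}$ | critical endpoint | $2e^{1/\kappa}n_0=5.56\,n_0$ | jumps from $0$ to $e^{1/\kappa}n_0$ |
| $\mathrm E_{\rm BCS}$ | critical endpoint | $-\kappa g_*^2n_0/2\pi$ | jumps from $0$ to $n_0$ |
| C | liquid–gas critical point | $-2\kappa e^{-3/2}n_0=-0.437\,n_0$ | $e^{-3/2}n_0=0.223\,n_0$ |

Between T and $\mathrm E_{\rm BEC}$ the liquid coexists with a topologically trivial gas of dimers, so the topological transition is first order there. Between the two endpoints it coexists with the vacuum. Between $\mathrm E_{\rm BCS}$ and C it coexists with a weakly paired gas.

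All four points have the same exponent $c$. In particular, the BCS edge of the self-bound region lies at $|A|^{-1}\sim e^{-9.646/g_0^2}$. This is exponentially closer to resonance than the value in Ref. [7].

## Methods

### Running couplings

Let $\Lambda=\Lambda_0e^{-s}$. We take the one-loop RGEs from Eqs. (4), (6) and (8) of Ref. [4], whose couplings are $v_3=g^2v$, $v_4'=-g^2w$ and $v_4=-g^2z$. The first equation gives $g^{-2}=g_0^{-2}+s/\pi$. Define $\tau=\ln(g_0^2/g^2)$, so that $d\tau/ds=g^2/\pi$. With a dot denoting $d/d\tau$, the others become

$$
\dot v=\tfrac23\big[(v-2)^2+4\big],\qquad
\dot w=4-2v-w-2w^2,\qquad
\dot z=8-2v-z-2z^2 .\tag{7}
$$

The solution for $v$ is $v=2+2\tan\theta$, with $\theta=\frac43\tau-\frac\pi4$. Its first pole, at $\theta=\pi/2$, signals the lowest trimer.

The coupling $w$ starts at zero and first becomes positive. While $w\ge0$ we have $\dot w\le-4\tan\theta$, and $\tan\theta$ is not integrable at $\pi/2$. Hence $w$ returns to zero before the trimer pole. Let $\tau_*$ be the first such zero, and define

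$$
\kappa=v(\tau_*)-2 .
$$

Then $\dot w(\tau_*)=-2\kappa$, so $\kappa\ge0$. If $\kappa$ vanished, $\ddot w=-2\dot v<0$ would make $w$ negative just before $\tau_*$. Thus $\kappa>0$.

The difference $D=z-w$ obeys $\dot D=4-(1+2z+2w)D$. It is therefore positive for $0<\tau\le\tau_*$.

To evaluate $\tau_*$, substitute $w=\frac23\,\partial_\theta\ln\chi$. This gives the linear problem

$$
\partial_\theta^2\chi+\tfrac34\,\partial_\theta\chi+\tfrac92\tan\theta\;\chi=0,\qquad \partial_\theta\chi(-\pi/4)=0 .\tag{8}
$$

In the variable $\zeta=(1+i\tan\theta)/2$ the equation is hypergeometric. It is solved by the real and imaginary parts of

$$
e^{-3\theta/8}\,\zeta^{\alpha}(1-\zeta)^{\bar\alpha}\,{}_2F_1(\alpha+\bar\alpha,\,1+\alpha+\bar\alpha;\,1+2\alpha;\,\zeta),\qquad \alpha=\tfrac3{16}\sqrt{32i-1}.
$$

The numbers follow most easily from the Taylor series $\chi=\sum_j a_j\theta^j$, which converges for $|\theta|<\pi/2$. Writing $\tan\theta=\sum_l T_l\theta^l$, we have

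$$
(j+2)(j+1)\,a_{j+2}=-\tfrac34(j+1)\,a_{j+1}-\tfrac92\sum_l T_l\,a_{j-l}.
$$

Two independent solutions are $\chi_1=1-\frac34\theta^3+\frac9{64}\theta^4-\dots$ and $\chi_2=\theta-\frac38\theta^2+\frac3{32}\theta^3-\dots$. Summed through $\theta^{15}$, their slopes at $-\pi/4$ are $-2.2268$ and $3.1414$. The tails are about $3\times10^{-4}$ each.

The boundary condition then gives $\chi=\chi_1+0.7089\,\chi_2$. At $\theta=0.456$ this function has slope $-0.00265$ and second derivative $-2.64$. Its slope thus vanishes at $\theta_*=0.4550$, so that

$$
\tau_*=0.9303,\qquad \kappa=2\tan\theta_*=0.978,\qquad c=2\pi(e^{\tau_*}-1)=9.646 .\tag{9}
$$

The corresponding scale is $\Lambda_*^2\propto\Lambda_0^2e^{-c/g_0^2}$, and $g_*^2=e^{-\tau_*}g_0^2$. This value of $c$ agrees to $0.2\%$ with the BEC-side fit of Ref. [7].

Higher loops and matching at the cutoff change the flow by $O(g_0^2)$. The zero of $w$ is simple, so it survives. It moves by $O(g_0^2)$ in $\tau$ and hence by $O(1)$ in $s$. At leading order this affects only $\mathcal N$.

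### Effective potential

Write $b_a=\varphi_a/g$. The action takes the form $g^{-2}S_B[\varphi]+S_F[\psi,\varphi]$, where $S_F$ contains no $g$. After the fermions are integrated out, $g^2$ is therefore the parameter of a saddle-point expansion:

- The classical potential is of order $g^{-2}$.
- The fermion and boson determinants are of order $g^0$.
- All other diagrams are of order $g^2$, up to logarithms.

We first fix the chirality. With $\rho_a=|\varphi_a|^2$ and $\rho=\rho_++\rho_-$, the classical quartic term is $g^{-2}[w\rho^2+2D\rho_+\rho_-]$. Since $D>0$, it selects $\rho_+\rho_-=0$. The fermion energy favors the same state, because $-\sqrt{\xi^2+|\Delta_{\bf k}|^2}$ is convex in $|\Delta_{\bf k}|^2$, whose angular average depends only on $\rho$. We therefore set $\varphi_-=0$.

In this background the fermion quasiparticles have energy

$$
E_k=\sqrt{(x-m)^2+8\rho x},\qquad x=k^2/2,\qquad m=\mu+v\rho .\tag{10}
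$$

Their contribution to $\Phi$ is $-\frac1{4\pi}\int_0^{\Lambda^2/2}(E_k-x+m)\,dx$. This is the mean-field integral [2] with $\mu$ replaced by $m$. Writing $E_k^2=(x+4\rho-m)^2+8\rho(m-2\rho)$ makes it elementary. Up to terms that vanish at large $\Lambda$, it equals

$$
-\frac{\rho\Lambda^2}{2\pi}+\frac{\rho(m-2\rho)}\pi\ln\frac{2\rho+m_-}{\Lambda^2/2}-\frac{(m_+-2\rho)^2}{4\pi},
$$

where $m_\pm=\max(\pm m,0)$. Adding the classical terms gives

$$
\pi\Phi=-\pi\Big(\frac{2\mu}{g^2}+\frac1A\Big)\rho+\frac{\pi w}{g^2}\rho^2+\rho(m-2\rho)\ln\frac{2\rho+m_-}{\Lambda^2/2}-\frac{(m_+-2\rho)^2}4 ,\tag{11}
$$

apart from the boson determinant.

As a check, differentiate Eq. (11) with respect to $s$. Both $\rho$ and $A$ are RG invariants, so

$$
\pi\frac{d\Phi}{ds}=-2\mu\rho+(w+\dot w)\rho^2+2\rho(m-2\rho)=-2w^2\rho^2 .
$$

The remainder is exactly what the logarithm of the Bogoliubov zero-point energy of the bosons cancels.

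We now choose $\Lambda=\Lambda_*$, where $w=0$ and $v=2+\kappa$. For $\rho$ of order $\Lambda_*^2$, stationarity requires $2\mu+g_*^2/A=O(g_*^2\Lambda_*^2)$. The classical potential is then only of order $g^0$. The boson fluctuations have energies $k^2/4$ and $k^2/4+2z\rho$, with anomalous terms only at order $g_*^2$. Their determinant thus vanishes at order $g^0$. In units $\Lambda_*^2/2=1$, the complete leading-order potential is

$$
\boxed{\;\pi\Phi=f(\rho)-\nu\rho,\qquad f=\rho(\mu+\kappa\rho)\ln(2\rho+m_-)-\tfrac14(m_+-2\rho)^2,\;}\tag{12}
$$

where $\nu=\pi(2\mu/g_*^2+1/A)$ and $m=\mu+(2+\kappa)\rho$.

At fixed $A$, a change of $\mu$ by $O(g_*^2)$ changes $\nu$ by $O(1)$ and leaves $f$ unchanged at leading order. First-order transitions are therefore given by the common tangents of $f(\rho)$ at fixed $\mu$. The dictionary to physical variables is

$$
\frac1A=\frac\nu\pi-\frac{2\mu}{g_*^2},\qquad n=-\frac{\partial\Phi}{\partial\mu}\simeq\frac{2\rho}{g_*^2},\qquad \mathcal E=-\frac{g_*^2n}{2A}+\frac f\pi .\tag{13}
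$$

In particular, $\mu=-t\rho$ at leading order, which gives Eq. (5).

### Phase boundaries

Let primes denote $\partial/\partial\rho$. Define $\rho_0=\frac12e^{\kappa/4-1}$, $n_0=2\rho_0/g_*^2$ and $L=\ln(\rho/\rho_0)$.

For $m>0$, Eq. (12) gives

$$
\begin{aligned}
f&=(\mu+\kappa\rho)\big[\rho(L-1)-\mu/4\big], &
f'&=(\mu+2\kappa\rho)L-\kappa\rho-\kappa\mu/4,\\
f''&=2\kappa L+\kappa+\mu/\rho, &
f'''&=(2\kappa\rho-\mu)/\rho^2 .
\end{aligned}\tag{14}
$$

The first expression yields Eq. (3). The pressure $P$ on this branch is

$$
\pi P=\rho f'-f=\kappa\rho^2L+\mu\rho+\mu^2/4 .\tag{15}
$$

For $m<0$, let $y=|\mu|-\kappa\rho$, which is positive. Then

$$
f=-\rho y\ln y-\rho^2,\quad
f''=2\kappa(\ln y+1)-2-\frac{\kappa^2\rho}y,\quad
f'''=-\frac{3\kappa^2}y-\frac{\kappa^3\rho}{y^2}.\tag{16}
$$

Setting $\rho=0$ and $|\mu|=W/2$ gives Eq. (6). A short-distance six-body coupling adds to $V_6$ only a term of order $\Lambda_0^{-2}$, exponentially smaller than $1/W$. The negative term in Eq. (6) comes from the fermion loop, which the flow equation for the six-body coupling in Ref. [7] omits.

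The functions $f$, $f'$ and $f''$ are continuous at $m=0$. From the signs of $f'''$, the function $f''$ has a single minimum and tends to $+\infty$ at large $\rho$. Hence $f$ is concave on at most one interval. It has exactly one common tangent if $\min f''<0$, and none otherwise. This tangent may start at the boundary $\rho=0$.

*The point T.* For $\mu<0$, $f'''$ is negative where $m<0$ and positive where $m>0$. The minimum of $f''$ thus lies exactly at $m=0$, where $f''=2\kappa L-2$. It is negative if and only if

$$
|\mu|<(2+\kappa)\rho_1,\qquad \rho_1\equiv e^{1/\kappa}\rho_0 .
$$

The coexistence interval contains the concave interval, and hence the point $m=0$. For $\mu<0$ the dense phase therefore always has $m>0$, and the dilute phase has $m<0$. The two merge at $\rho=\rho_1$, on the line $m=0$. This is the point T. Beyond it the topological transition is continuous, with a jump in $f'''$ as in Ref. [3].

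*The point C.* For $\mu>0$ we have $m>0$ at all $\rho$. The minimum of $f''$ lies at $\rho=\mu/2\kappa$, where $f''=\kappa(2L+3)$. It is negative if and only if $\mu<2\kappa e^{-3/2}\rho_0$. Equality gives the point C.

*The point $\mathrm E_{\rm BEC}$.* For $\mu<0$, the vacuum is locally stable when $\nu<f'(0)=\mu\ln|\mu|$. It jumps directly to the liquid if and only if

$$
h(\rho)\equiv f(\rho)-\rho f'(0)
$$

is negative for some $\rho>0$.

Take $\mu=-2\rho_1$. At $\rho=\rho_1$ we have $m=\kappa\rho_1>0$, and Eqs. (14) and (15) give

$$
P(\rho_1)=0,\qquad f'(\rho_1)=\rho_1\Big(2-\frac2\kappa-\frac\kappa2\Big)=f'(0).
$$

So $h$ has double zeros at $0$ and at $\rho_1$. By Rolle's theorem, $h''=f''$ has two zeros between them. It can have no others, so its sign pattern is $+,-,+$. It follows that $h\ge0$ everywhere.

For general $\mu<0$, Eq. (12) has the scaling form

$$
h/\rho^2=\kappa\ln|\mu|+Q(\rho/|\mu|),
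$$

with a function $Q$ that does not otherwise depend on $\mu$. We have just shown that the minimum of the right side vanishes at $|\mu|=2\rho_1$. The vacuum therefore jumps to the liquid precisely when $|\mu|<2\rho_1$. This locates $\mathrm E_{\rm BEC}$. For $2\rho_1<|\mu|<(2+\kappa)\rho_1$, a gas appears continuously and then jumps to the liquid.

Setting $P=0$ with $\mu=-t\rho$ gives Eq. (4). Along that curve $f''=\kappa+t(2-t)/2>0$, so it is the stable root.

*The point $\mathrm E_{\rm BCS}$.* At $\mu=0$, the ratio $f/\rho=\kappa\rho(L-1)$ has its minimum $-\kappa\rho_0$ at $\rho_0$. Coexistence with the vacuum thus occurs at $\nu=-\kappa\rho_0$. For $\mu>0$ we have $f'(0^+)=-\infty$, which is the Cooper instability, and the dilute phase is a paired gas. The first-order line therefore crosses the continuous line $\mu=0$ at $1/A=-\kappa\rho_0/\pi$, with a finite density jump.

Equation (13) converts these four conditions into the table.

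*Topology.* The spectrum (10) has Chern number of magnitude one for $m>0$, and zero for $m<0$ [1]. On the curve (4), $\kappa\rho\le m<4\rho$, so the minimum of $E_k$ is at $k=0$ and equals $m$. Self-energy corrections of order $g_*^2\rho$ cannot close this gap.

### Other scales and competing states

If $\Lambda_*^2\ll\max(\rho,|\mu|)\ll\Lambda_0^2$, we choose $\Lambda^2$ equal to that maximum. Then $w/g^2\gg1$, and the classical term makes $\Phi$ convex. No further first-order transition occurs there.

This includes the BCS-side point of Ref. [7]. Below the detuning scale, Eqs. (9) and (10) of that paper reduce to $\dot v=0$ and $\dot w=4-2v-w$. The infrared sign of $V_4$ thus changes when $v$ freezes at the value $2$, which happens at $\tau=3\pi/16$. The corresponding exponent is

$$
2\pi\big(e^{3\pi/16}-1\big)=5.041,
$$

in agreement with their fit.

On the line $\mu=0$, however, the coefficient of $\rho$ is $r=1/|A|>0$. The quartic term $w\rho^2/g^2$ competes with it only when $\rho$ is comparable to the detuning $g^2/|A|$, or larger. At such $\rho$ we have $\tau<\tau_*$, so $w>0$. The vacuum remains the global minimum.

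Below $\Lambda_*$, the flow runs into the poles of $w$ and $v$ that signal tetramers and trimers. These poles lie a distance of order one beyond $\tau_*$. Their binding energies are therefore exponentially smaller than the binding energy per particle of the liquid. For example, the trimer has the exponent $2\pi(e^{9\pi/16}-1)=30.5$.

Moreover, in every stable phase found above, at least one of $\rho$, $|\mu|$ and the molecular gap is of order $g_*^2\rho_0$ or larger. This stops the flow by $\tau=\tau_*+O(g_*^2\ln g_*^{-1})$, before the poles. Large droplets are described by adding the positive gradient energy $|\nabla\varphi|^2/4g_*^2$ to $\Phi$, so they cannot lie below the bulk liquid.

## Discussions

These results answer the question raised in Ref. [7] about few-body clusters. The growth of the atom–molecule attraction $v$ toward the trimer pole is what drives $w$ through zero. The liquid is thus a precursor of the super Efimov states, but it is much more strongly bound. The same attraction makes it topological.

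The uncondensed chirality is essential. An atom and a $b_+$ molecule scatter at large relative momentum with amplitude $g^2(2-v)$ if the chirality is kept, and with an amplitude of modulus $2g^2$ if it is flipped. These processes give the terms $(v-2)^2$ and $4$ in Eq. (7). Without $b_-$, one has $\dot v=\frac23(v-2)^2$. Then $v$ never reaches $2$, $w$ stays positive, and no liquid forms. This may explain why Ref. [6], which uses a purely chiral interaction, disagrees with Ref. [5].

The phase diagram does not require the bare interactions to vanish. The argument for $\kappa>0$ and $D>0$ holds for any initial values with $v<2$ and $z\ge w\ge0$. Only the numbers in Eq. (2) change. The relation $nA=1/2$ for the liquid at $\mathrm E_{\rm BEC}$ does not depend on $\kappa$ at all.

Our derivation is a controlled expansion in $g_0^2$ within renormalized perturbation theory, not a mathematical construction of the ground state. It does not cover broad resonances or inelastic losses. It also leaves open the critical behavior very close to T and C, where the compressibility diverges and fluctuations may change the exponents.
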